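\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BARI}{\operatorname{BARI}^{\operatorname{pol}}}
\newcommand{\ARI}{\operatorname{ARI}^{\operatorname{pol}}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
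\newcommand{\hd}{\widehat{\delta}}
\newcommand{\free}{\mathop{\mbox{\Large$\ast$}}}

\title{Bimoulds, Jordan pairs and the double shuffle Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burmester, K\"uhn and Schneps embedded the double shuffle Lie algebra $\ARI_{\underline{al}*\underline{il}}$ into the Lie algebra $\BARI_{\underline{il},swap}$ of alternil, swap invariant bimoulds. They conjectured that the image and one element of weight $1$ generate the target under the $uri$ bracket and a derivation $\hd$. We strengthen their embedding theorem in two ways. The embedding lands in a smaller Lie algebra, defined by a Jordan symmetry which refines swap invariance. After completion, it extends to an embedding of the free product of infinitely many copies of $\ARI_{\underline{al}*\underline{il}}$. The smaller Lie algebra is stable under $\hd$, and its codimension in weight $k$ grows faster than any power of $k$. As a consequence the generation conjecture is false. It fails in weight $18$ and in every weight $\geq20$, and no finite set of additional generators repairs it.
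\end{abstract}

\tableofcontents

\section{Introduction}

Ecalle's moulds turn the double shuffle relations of multiple zeta values into functional equations, and bimoulds do the same for multiple $q$-zeta values. Linearizing these equations gives two weight-graded Lie algebras over $\Q$,
\[
\fA=\big(\ARI_{\underline{al}*\underline{il}},ari\big),\qquad \fB=\big(\BARI_{\underline{il},swap},uri\big).
\]
The first consists of the alternal polynomial moulds $A$ such that $A_1$ is even without constant term and $swap(A)+C_A$ is alternil for a constant mould $C_A$, which we take to vanish in depth $1$. The second consists of the alternil, swap invariant polynomial bimoulds which are even in depth $1$. Bachmann and Kawamura \cite{BaKa} proved that $\fB$ is closed under $uri$, and Bachmann and Burmester \cite{BaBu} showed that it governs the algebra of formal multiple Eisenstein series.

The main theorem of Burmester, K\"uhn and Schneps \cite[Theorem 1.1]{BKS} states that
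\begin{equation}\label{eq:iota}
\iota:\fA\longrightarrow\fB,\qquad A\longmapsto A+swap(A)+C_A,
\end{equation}
is an embedding of Lie algebras. Let $\xi_1=(1,0,\ldots)$, put $\fA^+=\Q\xi_1\oplus\fA$ with $\xi_1$ central, and set $\iota(\xi_1)=\xi_1$. Bachmann \cite[Theorem E]{Ba} obtained the embedding independently and identified $\iota(\fA^+)$ with the centralizer of $\xi_1$ in $\fB$. He also proved that the mystic derivation $\hd$ of \cite{BKS} is a derivation of $\fB$ of weight $2$.

These results leave open how much of $\fB$ can be reached from $\iota(\fA^+)$. For $n\geq1$ choose $\widehat\xi_{2n+1}\in\fA$ of weight $2n+1$ with depth $1$ component $\xi_{2n+1}=u_1^{2n}$, and put $\widehat\xi_1=\xi_1$. The expected answer was
\begin{equation}\label{eq:conj}
\fB\overset{?}{=}\operatorname{Lie}\big(\{\hd^{\,m}\iota(\widehat\xi_{2n+1})\}_{m,n\geq0};uri\big).
\end{equation}
This conjecture is due to K\"uhn. It is \cite[Conjecture 1.5(1)]{BKS} and \cite[Conjecture F]{Ba}, and \cite{BKS} reports computer tests up to weight $14$.

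Our first result replaces the target of \eqref{eq:iota} by a smaller one. To a bimould $A$ we attach a derivation $D_A$ of the free differential algebra on two letters $x,y$. Swap invariance of $A$ means that $D_A(x)$ is unchanged when all words are reversed. We call $A$ a \emph{Jordan bimould} if $D_A(x)$ and $D_A(y)$ are built from the derivatives of $x$ and $y$ by the triple product $prs+srp$, see Definition \ref{def:jordan}. Set
\[
\fJ=\BARI_{\underline{il},jor}=\{A\in\BARI\mid A\text{ alternil and Jordan},\ A_1\text{ even}\}.
\]

\begin{Theorem}\label{thm:jordan}
The space $\fJ$ is a graded Lie subalgebra of $\fB$, it is stable under $\hd$, and $\iota$ embeds $\fA^+$ into $\fJ$.
\end{Theorem}

Our second result enlarges the source of \eqref{eq:iota}. We write $\fB^\wedge$ and $\fJ^\wedge$ for the completions with respect to the weight.

\begin{Theorem}\label{thm:free}
The maps $\iota_t=e^{t\hd}\circ\iota$, $t\in\Q$, induce an embedding of the free product of Lie algebras
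\[
\free_{t\in\Q}\fA^+\ \hookrightarrow\ \fJ^\wedge .
\]
More generally, the subalgebras $e^{t\hd}(\fB)$, $t\in\Q$, generate their free product in $\fB^\wedge$.
\end{Theorem}

The factor $t=0$ is the embedding \eqref{eq:iota}. The two theorems fit into the following diagram of injective morphisms:
\[
\begin{array}{ccccc}
\fA^+&\overset{\iota}{\longrightarrow}&\fJ&\longrightarrow&\fB\\[1mm]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[1mm]
\free_{t\in\Q}\fA^+&\longrightarrow&\fJ^\wedge&\longrightarrow&\fB^\wedge.
\end{array}
\]

The third result measures what is gained by passing from $\fB$ to $\fJ$. We write $\gr_d$ for the depth $d$ part of the associated depth-graded space.

\begin{Theorem}\label{thm:size}
\begin{enumerate}[(i)]
\item We have $\fJ_k\neq\fB_k$ for $k=18$ and for all $k\geq20$. For example,
\[
uri\big(A,\hd(swap(A))\big)\in\fB_{18}\setminus\fJ_{18}\qquad\text{for } A=ari(\widehat\xi_3,\widehat\xi_5).
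\]
\item For every $d\geq4$ there is $c_d>0$ such that
\[
\dim\big(\gr_d\fB_k/\gr_d\fJ_k\big)\geq c_d\,k^{2d-3}
\]
for all large $k\equiv d\pmod 2$. In particular, $\dim\fB_k/\fJ_k$ grows faster than any power of $k$.
\item There is $c>0$ with the following property. If $\fJ$ and a set $\Sigma$ of homogeneous elements generate $\fB$ under $uri$ and $\hd$, then $\Sigma$ has at least $ck$ elements of weight $\leq k$ for all large $k$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:false}
For every choice of the $\widehat\xi_{2n+1}$, the equality \eqref{eq:conj} fails in weight $18$ and in all weights $\geq20$. It remains false if we add all of $\iota(\fA)$, finitely many further elements, and their images under the powers of $\hd$. Its depth-graded version \cite[Conjecture 1.8]{BKS}, which asserts generation by the ekma and carma bimoulds, fails in every depth $\geq4$.
\end{Corollary}

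None of these statements depends on a conjecture about $\fA$. We do not decide \eqref{eq:conj} in the weights $15,16,17,19$, and we do not claim that its right-hand side equals $\fJ$. We also do not decide the dimension formula in \cite[Conjecture 1.5(2)]{BKS}, although by Corollary \ref{cor:false} it cannot hold for both sides of \eqref{eq:conj}. In Appendix \ref{app:q} we show that the Jordan symmetry is already present in the generating series of multiple $q$-zeta values.

Two classical ideas enter the proofs. The first is that reversible elements of a free algebra need not be Jordan elements \cite{Co}, and that Clifford algebras detect this. The second is Svinolupov's link between Jordan pairs and nonlinear Schr\"odinger systems \cite{Sv}: the vector field \eqref{eq:E}, which represents $\hd$, has the shape of a derivative nonlinear Schr\"odinger flow.

\section{Bimoulds and vector fields}

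\subsection{Basic notation}

We follow the conventions of \cite{BKS} and work over $\Q$. An element of $\BARI$ is a finite sequence $A=(A_d)_{d\geq1}$ of polynomials in $w_i=\binom{u_i}{v_i}$, $1\leq i\leq d$. It is a \emph{mould} if it depends only on the $u_i$. A component of depth $d$ and degree $n$ has weight $n+d$. We write $\Fil_d$ for the bimoulds vanishing in depths $<d$, and $\bar A$ for the nonzero component of $A$ of lowest depth. The concatenation product is $mu$, with unit $\one$, and
\[
swap(A)\binom{u_1,\ldots,u_d}{v_1,\ldots,v_d}=A\binom{v_d,\ v_{d-1}-v_d,\ \ldots,\ v_1-v_2}{u_1+\cdots+u_d,\ \ldots,\ u_1+u_2,\ u_1}.
\]
The algebra $(\Q\one\oplus\BARI,mu)$ is the tensor algebra on its depth $1$ part. Its Lie elements are the alternal bimoulds. If $A$ is alternil, then $\bar A$ is alternal. An alternal mould is alternil as a bimould, since the additional terms in the alternility equations are divided differences in the $v_i$.

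For a decomposition $w=abc$, the flexions $\lceil c$ and $a\rceil$ add the sum of the $u_i$ in $b$ to the adjacent upper entry of $c$ and of $a$, respectively. The flexions $b\rfloor$ and $\lfloor b$ subtract from each $v_i$ in $b$ the adjacent lower entry of $c$ and of $a$, respectively. Set
\begin{align*}
axit(B,C)(A)(w)&=\sum_{\substack{w=abc\\ b,c\neq\emptyset}}A(a\lceil c)B(b\rfloor)+\sum_{\substack{w=abc\\ a,b\neq\emptyset}}A(a\rceil c)C(\lfloor b),\\
preari(A,B)&=axit(B,-B)(A)+mu(A,B),
\end{align*}
and $ari(A,B)=preari(A,B)-preari(B,A)$. The rule $M\cdot B=preari(M,B)$ is a right action of the Lie algebra $(\BARI,ari)$. The operator $axit(B,-B)$ is a derivation for $mu$, and it preserves alternality if $B$ is alternal, see \cite{Sch} and \cite[Appendix A]{SS}. Multiplication by $u_1v_1+\cdots+u_dv_d$ is denoted by $\delta$. It is a derivation for $preari$ \cite[proof of Proposition 2.1]{Ba}.

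The elements $\widehat\xi_{2n+1}\in\fA$ exist by \cite{Dr,Fu}. In even weight $k\geq8$, the moulds $ari(\xi_a,\xi_b)$ with $a,b\geq3$ odd span a space of dimension $\lfloor(k-2)/6\rfloor$. This is a theorem of Ihara and Takao, see \cite{Ih} and \cite[Section 3.2]{BKS}.

\subsection{The uri bracket and the derivation $\hd$}

The operator $T=ganit_{pic}$ is the identity modulo higher depth, and it identifies alternal with alternil bimoulds when poles are allowed. The operations $preuri$ and $uri$ are the transports of $preari$ and $ari$ by $T$. They preserve $\BARI$, and by \cite[Section 2.4]{BKS} and \cite[Proposition 3.1]{Ba} we have
\begin{equation}\label{eq:preuri}
preuri(A,B)=axit\big(B,\lambda(B)\big)(A)+mu(A,B).
\end{equation}
Here $\lambda(B)\in\BARI$ is given by $\lambda(B)_1=-B_1$ and, for $d\geq2$,
\begin{multline*}
\lambda(B)(w_1\cdots w_d)=-B(w_1\cdots w_d)+\frac{\lambda(B)(w_2\cdots w_d)-\lambda(B)(\lfloor w_2\cdots w_d)}{v_1}\\
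+\frac{B(w_1\cdots w_{d-1})-B(w_1\cdots w_{d-1}\rfloor)}{v_d}.
\end{multline*}
Let $\eta=\big(-\frac{u_1+v_1}{2},\frac14,0,\ldots\big)$. The recursion shows that $\lambda(B)=-B$ if $B$ is a mould or $B=\eta$. By \cite[Proposition 3.2 and its proof]{Ba}, the following formulas hold on all of $\BARI$:
\begin{equation}\label{eq:mystic}
\hd=T\delta T^{-1}+uri(-,\eta),\qquad T\delta T^{-1}=\delta-axit\big(0,(u_1,0,\ldots)\big).
\end{equation}
Since $\eta$ is alternil, $\hd$ is a derivation for $uri$ which preserves alternility. Modulo higher depth, $uri$ and $\hd$ agree with $ari$ and $\delta$.

Put $\fA'=ari(\fA,\fA)$. Besides the embedding \eqref{eq:iota}, we use the following facts from \cite[Section 5.1]{BKS}. We have $C_A=0$ for $A\in\fA'$, and for all $A,B\in\fA$
\begin{equation}\label{eq:commute}
uri(A,swap(B))=0,\qquad uri(A,\xi_1)=uri(swap(A),\xi_1)=0.
\end{equation}

\subsection{The vector field of a bimould}

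Let $\cF=\Q\langle x^{(n)},y^{(n)}\mid n\geq0\rangle$ be the free associative algebra with the derivation $\partial$ given by $\partial x^{(n)}=x^{(n+1)}$ and $\partial y^{(n)}=y^{(n+1)}$. We also write $p'=\partial p$. A \emph{vector field} is a derivation of $\cF$ commuting with $\partial$. It is determined by its values on $x$ and $y$, which are arbitrary. Let $p\mapsto p^*$ be the anti-automorphism fixing all generators. For a vector field $D$ we put $D^*(p)=D(p^*)^*$.

For a word $L_0\cdots L_n$ in $x,y$ and a polynomial $f(z_0,\ldots,z_n)$, define $f\bullet L_0\cdots L_n$ linearly by
\[
z_0^{i_0}\cdots z_n^{i_n}\bullet L_0\cdots L_n=L_0^{(i_0)}\cdots L_n^{(i_n)}.
\]
When a vector field replaces a letter by a word, the variable of that letter is replaced by the sum of the variables of the word.

\begin{Definition}
Put $\one^\sharp=x$, and for $A\in\BARI$ set
\begin{align*}
A^\sharp&=\sum_d A_d\bullet(xy)^dx,&&\text{where } u_i=z_{2i-2}+z_{2i-1},\quad v_i=z_{2i-1}+\cdots+z_{2d},\\
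A^\flat&=\sum_d A_d\bullet(yx)^dy,&&\text{where } u_i=z_{2i-1}+z_{2i},\quad v_i=-(z_0+\cdots+z_{2i-1}).
\end{align*}
The vector fields $D_A$ and $D_A^0$ are given by
\[
D_A(x)=D^0_A(x)=A^\sharp,\qquad D_A(y)=\lambda(A)^\flat,\qquad D^0_A(y)=-A^\flat.
\]
\end{Definition}

The linear forms $u_i,v_i$ are independent, so $\sharp$ is injective. In the first line, the substitution $z_j\mapsto z_{2d-j}$ sends $u_i$ to $v_{d+1-i}-v_{d+2-i}$, where $v_{d+1}=0$, and it sends $v_i$ to $u_1+\cdots+u_{d+1-i}$. Hence
\begin{equation}\label{eq:swap}
swap(A)^\sharp=(A^\sharp)^*.
\end{equation}

Give a letter $x$ the sign $\epsilon=1$ and a letter $y$ the sign $\epsilon=-1$. For a set $S$ of letters with variables $z_s$ and total sign $\epsilon_S=\sum_{s\in S}\epsilon_s=\pm1$, put
\[
\kappa_S=\frac12\Big(\epsilon_S\Big(\sum_{s\in S}z_s\Big)^2-\sum_{s\in S}\epsilon_sz_s^2\Big).
\]
We write $\kappa$ if $S$ consists of all letters of the word under consideration. Expanding both sides gives
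\begin{equation}\label{eq:kappa}
u_1v_1+\cdots+u_dv_d=\kappa
\end{equation}
for both $\sharp$ and $\flat$. If a letter is replaced by a set $S$ of letters with the same total sign, then the form $\kappa$ of the old word becomes the form $\kappa-\kappa_S$ of the new word.

Let $E_0$ be the vector field with $E_0(x)=-\frac12x''$ and $E_0(y)=\frac12y''$. Then \eqref{eq:kappa} reads
\begin{equation}\label{eq:E0}
\delta(A)^\sharp=\big(E_0+\tfrac12\partial^2\big)A^\sharp.
\end{equation}
Finally, let $E=E^*$ be the vector field
\begin{equation}\label{eq:E}
\begin{aligned}
E(x)&=-\tfrac12x''-\tfrac12(x'yx+2xy'x+xyx')+\tfrac14xyxyx,\\
E(y)&=\phantom{-}\tfrac12y''-\tfrac12(y'xy+2yx'y+yxy')-\tfrac14yxyxy.
\end{aligned}
\end{equation}

\begin{Proposition}\label{prop:dictionary}
For $A,B\in\BARI$ and $M\in\Q\one\oplus\BARI$ we have
\begin{enumerate}[(i)]
\item $preuri(M,B)^\sharp=D_B(M^\sharp)$ and $preari(M,B)^\sharp=D_B^0(M^\sharp)$,
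\item $D_{uri(A,B)}=[D_B,D_A]$,
\item $D_{\hd(A)}=[E,D_A]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) In $M^\sharp$, replace the letter $x$ in position $2r$ by $B_s^\sharp$. In the variables of the new word, $B_s$ has the arguments $\binom{u_{r+i}}{v_{r+i}-v_{r+s+1}}$ for $1\leq i\leq s$. The result is the term $M(a\lceil c)B(b\rfloor)$ with $b=w_{r+1}\cdots w_{r+s}$, unless the replaced letter was the last one. In that case it is a term of $mu(M,B)$. Now replace the letter $y$ in position $2r-1$ by $C_s^\flat$. Then $C_s$ has the arguments $\binom{u_{r+i}}{v_{r+i}-v_r}$, and the result is $M(a\rceil c)C(\lfloor b)$. So the vector field $x\mapsto B^\sharp$, $y\mapsto C^\flat$ sends $M^\sharp$ to
\begin{equation}\label{eq:axit}
\big(axit(B,C)(M)+mu(M,B)\big)^\sharp.
\end{equation}
With \eqref{eq:preuri} this gives (i).

(ii) Since $\cF$ has no zero divisors, a vector field is determined by its values on $x=\one^\sharp$ and $xyx=\xi_1^\sharp$. As $preuri$ is a right action for $uri$, part (i) shows that both sides of (ii) agree on every $M^\sharp$.

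(iii) Let $H$ be the vector field with $H(x)=0$ and $H(y)=y(xy)'$. By \eqref{eq:mystic}, \eqref{eq:E0} and \eqref{eq:axit}, the operator $T\delta T^{-1}$ corresponds under $\sharp$ to $E_0-H+\frac12\partial^2$. It is a derivation for $preuri$, and $\partial$ commutes with $D_A$. Hence $D_{T\delta T^{-1}(A)}$ and $[E_0-H,D_A]$ agree on every $M^\sharp$, so they are equal. By (ii) we obtain $D_{\hd(A)}=[E_0-H+D_\eta,D_A]$. Finally,
\[
D_\eta(x)=-\tfrac12(x'yx+2xy'x+xyx')+\tfrac14xyxyx,\qquad D_\eta(y)=\tfrac12(yxy'-y'xy)-\tfrac14yxyxy,
\]
which gives $E_0-H+D_\eta=E$.
\end{proof}

\begin{Example}
We have $D_{\xi_1}(x)=xyx$ and $D_{\xi_1}(y)=-yxy$. Computing $[E,D_{\xi_1}](x)$ gives $\hd(\xi_1)=(u_1v_1,\,v_2-v_1-u_2,\,0,\ldots)$.
\end{Example}

Put $m=xy$. The \emph{polynomial} $a\in\cF$ of a mould $A$ is obtained by replacing each monomial $u_1^{i_1}\cdots u_d^{i_d}$ by $m^{(i_1)}\cdots m^{(i_d)}$. If $A$ is alternal, then $a$ is a Lie polynomial in the $m^{(i)}$. Since $\lambda(A)=-A$, we have
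\begin{equation}\label{eq:mould}
D_A(x)=ax,\quad D_A(y)=-ya,\qquad D_A^*(x)=xa^*,\quad D_A^*(y)=-a^*y.
\end{equation}

\begin{Lemma}\label{lem:star}
For $A\in\fA$ we have $D_{swap(A)}=D_A^*$.
\end{Lemma}

\begin{proof}
The two vector fields agree on $x$ by \eqref{eq:swap}. Both commute with $D_{\xi_1}=D_{\xi_1}^*$, by \eqref{eq:commute} and Proposition \ref{prop:dictionary}(ii). Therefore they also agree on $D_{\xi_1}(x)=xyx$, and so they are equal.
\end{proof}

\section{Lie subalgebras of $(\BARI_{\underline{il},swap},uri)$}

\subsection{Jordan bimoulds}

\begin{Definition}\label{def:jordan}
Let $(\cJ^+,\cJ^-)$ be the smallest pair of subspaces of $\cF$ such that $x^{(n)}\in\cJ^+$ and $y^{(n)}\in\cJ^-$ for all $n$, and
\[
\{p,r,s\}:=prs+srp\in\cJ^{\pm}\qquad\text{for } p,s\in\cJ^{\pm},\ r\in\cJ^{\mp}.
\]
A vector field $D$ is \emph{Jordan} if $D(x)\in\cJ^+$ and $D(y)\in\cJ^-$. A bimould $A$ is \emph{Jordan} if $D_A$ is.
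\end{Definition}

This is a special Jordan pair in the sense of \cite{Lo}. The spaces $\cJ^\pm$ are stable under $\partial$, and they are graded by the number of letters and by the number of derivatives. Their elements are fixed by $*$. By \eqref{eq:swap}, Jordan bimoulds are therefore swap invariant.

\begin{Lemma}\label{lem:jordan}
\begin{enumerate}[(i)]
\item The Jordan vector fields form a Lie algebra.
\item If $p\in\cJ^\pm$ and $r\in\cJ^\mp$, then $p(rp)^n\in\cJ^\pm$ for all $n\geq0$.
\item If $a$ is a Lie polynomial in the $m^{(i)}$, then $ax+xa^*\in\cJ^+$ and $ya+a^*y\in\cJ^-$.
\item Let $V$ be a quadratic space. An algebra morphism from $\cF$ to the Clifford algebra of $V$ which maps all generators into $V$ also maps $\cJ^\pm$ into $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By the Leibniz rule, a Jordan vector field preserves $\cJ^+$ and $\cJ^-$.

(ii) We have $2p(rp)^n=\{p(rp)^{n-1},r,p\}$.

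(iii) Put $\rho(a)(p)=ap+pa^*$. Then $[\rho(a),\rho(b)]=\rho([a,b])$. The operator $\rho(x^{(i)}y^{(j)})=\{x^{(i)},y^{(j)},-\}$ preserves $\cJ^+$. Hence so do the $\rho(m^{(i)})$, and so does $\rho(a)$. For the second claim, apply the same argument to $\cJ^-$ and to $a^*$, which is a Lie polynomial in the derivatives of $yx$.

(iv) For $p,r,s\in V$ we have $\{p,r,s\}=(pr+rp)s-r(ps+sp)+(rs+sr)p$, and the three expressions in parentheses are scalars.
\end{proof}

\subsection{An embedding of $\ARI_{\underline{al}*\underline{il}}$ into $\BARI_{\underline{il},jor}$}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
By the remarks after Definition \ref{def:jordan}, $\fJ$ is a graded subspace of $\fB$. The vector field $E$ is Jordan by \eqref{eq:E} and Lemma \ref{lem:jordan}(ii). By Proposition \ref{prop:dictionary} and Lemma \ref{lem:jordan}(i), the operations $uri$ and $\hd$ thus preserve Jordan bimoulds. They also preserve alternility and evenness in depth $1$. So $\fJ$ is a Lie subalgebra which is stable under $\hd$.

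Constant moulds are Jordan by \eqref{eq:mould} and Lemma \ref{lem:jordan}(ii). This applies to $\xi_1$ and to $C_A$. Let $A\in\fA$ have the polynomial $a$. By Lemma \ref{lem:star}, the vector field of $A+swap(A)$ is
\[
x\mapsto ax+xa^*,\qquad y\mapsto-(ya+a^*y).
\]
It is Jordan by Lemma \ref{lem:jordan}(iii). Hence the embedding $\iota$ takes values in $\fJ$.
\end{proof}

\subsection{An embedding of a free product}

Choose an ordered basis $(B_i)$ of $\fB$, homogeneous for the weight and adapted to the depth filtration. Then the alternal bimoulds $\bar B_i$ are linearly independent. A \emph{syllable} is a nonempty ordered monomial $s=B_{i_1}\cdots B_{i_r}$ in $\mathcal U(\fB)$. Its depth is the sum of the depths of the $\bar B_{i_j}$. Using the right action by $preari$, put
\[
[s]=\one\cdot\bar B_{i_1}\cdots\bar B_{i_r}.
\]

\begin{Lemma}\label{lem:pbw}
The bimoulds $[s]$ are linearly independent.
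\end{Lemma}

\begin{proof}
Each $axit(\bar B_i,-\bar B_i)$ is a derivation for $mu$ which preserves alternality. So $[s]$ equals $mu(\bar B_{i_1},\ldots,\bar B_{i_r})$ plus a sum of products of fewer than $r$ alternal bimoulds. The tensor algebra is the enveloping algebra of its Lie elements, and the claim follows from the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\begin{Lemma}\label{lem:intervals}
The forms $\kappa_I$, where $I$ runs through the intervals of odd length $\geq3$ in the word $(xy)^dx$, are linearly independent.
\end{Lemma}

\begin{proof}
For $i<j$, the monomial $z_iz_j$ occurs in $\kappa_I$ if and only if $i,j\in I$. In a nontrivial relation, take for $i,j$ the endpoints of a maximal interval. Then $z_iz_j$ occurs in exactly one term, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
By Theorem \ref{thm:jordan} it suffices to prove the statement on $\fB$. The enveloping algebra of $\free_t\fB$ has a basis of words
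\[
W=(s_1,t_1)\cdots(s_n,t_n),\qquad t_i\neq t_{i+1},
\]
where $s_i$ is a syllable in the copy $t_i$ of $\fB$. Let an element $B$ of the copy $t$ act on power series bimoulds by $preuri(-,e^{t\hd}B)$. This is a right action of the free product, and it factors through $\fB^\wedge$. So it is enough to prove that the elements $\one\cdot W$, for nonempty $W$, are linearly independent.

\medskip\noindent\textbf{Step 1.}
Suppose there is a nontrivial relation. Let $d$ be the least total depth of a word occurring in it, and take the component of depth $d$. Only the words of total depth $d$ contribute. The lowest component of $e^{t\hd}B_i$ is $e^{t\delta}\bar B_i$. By Proposition \ref{prop:dictionary}(i), the contribution of $W$ is therefore obtained by applying to $x$ the vector fields $D^0_{e^{t\delta}\bar B_i}$ of its factors, starting with the leftmost factor.

Expand this by the Leibniz rule. In each term, every factor $\nu$ of $W$ replaces one letter by a word. Unless $\nu$ is the first factor, that letter was created by an earlier factor $p(\nu)$, its parent. Let $I_\nu$ be the interval of the final word which descends from that letter, and let $t_\nu$ be the copy to which $\nu$ belongs. The intervals $I_\nu$ are distinct. By \eqref{eq:kappa} and the remark following it, $\nu$ contributes a polynomial times the exponential of $t_\nu\big(\kappa_{I_\nu}-\sum_{p(\mu)=\nu}\kappa_{I_\mu}\big)$. So the whole term is a polynomial times the exponential of
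\begin{equation}\label{eq:exponent}
\sum_\nu(t_\nu-t_{p(\nu)})\,\kappa_{I_\nu},
\end{equation}
where $t_{p(\nu)}=0$ for the first factor. Exponentials of distinct quadratic forms are linearly independent over the polynomials. Hence the terms with any given exponent sum to zero in our relation.

\medskip\noindent\textbf{Step 2.}
Among the words of depth $d$ in the relation, consider those with the largest number $n$ of syllables. Among these, choose one for which the sequence $(e_n,\ldots,e_1)$ of the depths of its syllables is lexicographically maximal, and let $t_1,\ldots,t_n$ be its copies. Let $I_i$ be the final segment of $(xy)^dx$ of length $2(e_i+\cdots+e_n)+1$. We determine all terms with exponent
\begin{equation}\label{eq:target}
t_1\kappa_{I_1}+(t_2-t_1)\kappa_{I_2}+\cdots+(t_n-t_{n-1})\kappa_{I_n}.
\end{equation}

Suppose such a term comes from a word $W'$. By Lemma \ref{lem:intervals} and \eqref{eq:exponent}, there are factors $\nu_1,\ldots,\nu_n$ with $I_{\nu_i}=I_i$ and $t_{\nu_i}=t_i$, each a descendant of the previous one. They lie in different syllables, in this order. By the maximality of $n$, the word $W'$ has exactly $n$ syllables $s_1',\ldots,s_n'$, and $\nu_i$ lies in $s_i'$. All descendants of $\nu_i$ lie in $s_i',\ldots,s_n'$. For the depths $e_i'$ of these syllables we get
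\[
e_i+\cdots+e_n\leq e_i'+\cdots+e_n'\qquad(1\leq i\leq n).
\]
Lexicographic maximality now gives $e_i'=e_i$ for $i=n,n-1,\ldots,1$ in turn. Consequently $\nu_i$ and its descendants are exactly the factors of $s_i',\ldots,s_n'$.

Thus the first factor of each syllable replaces the last letter, and its other factors replace letters created within the same syllable. Conversely, all terms of $W'$ of this kind have the exponent \eqref{eq:target}. Substitution into the last letter is the product $mu$. So these terms add up to $mu([s_1'],\ldots,[s_n'])^\sharp$, multiplied by the exponential. Since the depths $e_1,\ldots,e_n$ are fixed, Lemma \ref{lem:pbw} shows that these products are linearly independent. At least one of them occurs with a nonzero coefficient, which contradicts Step 1.
\end{proof}

\section{On the structure of $(\BARI_{\underline{il},swap},uri)$}

The map $\iota$ uses only the sum of $A$ and $swap(A)$. When $C_A=0$, the two summands are alternil separately, and this produces further elements of $\fB$. Let $\fS$ be the smallest subspace of $\BARI$ which contains $\fA'$ and $swap(\fA')$ and is closed under $uri$ and $\hd$.

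\begin{Lemma}\label{lem:S}
The operator $swap$ is an automorphism of $(\fS,uri)$ which commutes with $\hd$. Its fixed points lie in $\fB$.
\end{Lemma}

\begin{proof}
Suppose $D_F^*=D_{swap(F)}$ and $D_G^*=D_{swap(G)}$. By Proposition \ref{prop:dictionary} and $E^*=E$ we have
\[
D_{uri(F,G)}^*=D_{uri(swap(F),swap(G))},\qquad D^*_{\hd(F)}=D_{\hd(swap(F))}.
\]
Evaluating at $x$ and using \eqref{eq:swap} gives $swap(uri(F,G))=uri(swap(F),swap(G))$ and $swap(\hd F)=\hd(swap(F))$. In particular, $uri(F,G)$ and $\hd(F)$ again satisfy the assumption. The generators of $\fS$ satisfy it by Lemma \ref{lem:star}, and the first claim follows. The generators are alternil and lie in $\Fil_2$, so the same holds for all elements of $\fS$. This gives the second claim.
\end{proof}

\subsection{Explicit elements which are not Jordan}

For $A,B\in\fA'$ put
\[
Y_{A,B}=uri\big(A,\hd(swap(B))\big),\qquad X_{A,B}=Y_{A,B}+swap(Y_{A,B})\in\fB.
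\]
Applying $\hd$ to $uri(A,swap(A))=0$ shows that $Y_{A,A}$ is swap invariant. Hence $X_{A,A}=2Y_{A,A}$.

For a polynomial $a$ in the $m^{(i)}$ and $h\in\cF$, let $da(h)$ be the sum of all terms obtained by replacing one factor $m^{(i)}$ by $h^{(i)}$.

\begin{Lemma}\label{lem:Z}
Let $\bar A,\bar B$ have depths $e,f$ and polynomials $a,b$. Then $Y_{A,B}\in\Fil_{e+f}$, and the image under $\sharp$ of its component of depth $e+f$ is
\[
Z=-a'x(b^*)'+da\big((x(b^*)'y)'\big)\,x+\Big(db\big((x(a^*)'y)'\big)\,x\Big)^*.
\]
\end{Lemma}

\begin{proof}
Put $L=D_{\bar A}$ and $R=D^*_{\bar B}$. The vector field of $Y_{A,B}$ is $[[E,D_B^*],D_A]$, so $Z=[L,[R,E_0]](x)$. By \eqref{eq:mould} we have $R(xy)=L(yx)=0$, and thus $R(a)=L(b^*)=0$. Therefore
\begin{align*}
LRE_0(x)&=-\tfrac12(axb^*)'',\\
LE_0R(x)&=-\tfrac12(ax)''b^*+axE_0(b^*)+x\,LE_0(b^*),\\
RE_0L(x)&=-\tfrac12a(xb^*)''+E_0(a)xb^*+RE_0(a)\,x,\\
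E_0RL(x)&=-\tfrac12ax''b^*+E_0(a)xb^*+axE_0(b^*).
\end{align*}
Adding these with the signs $+,-,-,+$ gives
\[
Z=-a'x(b^*)'-RE_0(a)\,x-x\,LE_0(b^*).
\]
From $E_0(m)=\frac12(xy'-x'y)'$ we get $[R,E_0](m)=-(x(b^*)'y)'$. Hence $RE_0(a)=[R,E_0](a)=-da\big((x(b^*)'y)'\big)$. Exchanging $a$ and $b$ in this identity and applying $*$ gives the last term.
\end{proof}

To test $Z$, let $\cC$ be the quotient of $\cF$ in which $xy+yx=1$ and all other pairs of generators, equal or not, anticommute. This is a Clifford algebra, and $\partial$, $E_0$ and $*$ descend to it. The $x^{(n)},y^{(n)}$ with $n\geq1$ generate an exterior algebra $\cE\subset\cC$ whose even part is central, and
\[
\cC=\cE\oplus\cE x\oplus\cE y\oplus\cE\,yx.
\]
Let $\phi:\cF\to\cE$ be the coefficient of $yx$. By Lemma \ref{lem:jordan}(iv) we have $\phi(\cJ^+)=0$. The map $\phi$ commutes with $\partial$ and $E_0$, since these send $x$ and $y$ into $\cE$. Moreover $\phi(p^*)=-\phi(p)^*$. In particular,
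\begin{equation}\label{eq:phistar}
\phi(p^*)=\phi(p)\qquad\text{if $\phi(p)$ has degree $3$ in $\cE$}.
\end{equation}

For a mould $M$ concentrated in one depth $\geq2$, put
\[
M^\circ(z,t)=\sum_j(u_j+t)\,M(u_1,\ldots,u_j+t,\ldots)\Big|_{u=(z,0,\ldots,0)}.
\]

\begin{Lemma}\label{lem:phi}
Let $M$ be an alternal mould concentrated in one depth $\geq2$, with polynomial $a$.
\begin{enumerate}[(i)]
\item In $\cC$ we have $a=M(z_0,0,\ldots,0,z_1)\bullet xy$.
\item Let $c=\gamma\bullet xy$ with $\gamma$ divisible by $z_0z_1$, and assume $M^\circ(0,t)=0$. Then, with $t=z_0+z_1$,
\[
\phi\big(da((c'm)')\,x\big)=t\,\gamma(z_0,z_1)\,M^\circ(z_2,t)\bullet xyx.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The relations of $\cC$ give
\[
[x^{(i)}y^{(j)},x^{(k)}y^{(l)}]=\delta_{j0}\delta_{k0}\,x^{(i)}y^{(l)}-\delta_{l0}\delta_{i0}\,x^{(k)}y^{(j)}.
\]
So $f\mapsto f\bullet xy$ is a Lie morphism for the commutator of the associative product $f\circ g=f(z_0,0)g(0,z_1)$. It sends $(z_0+z_1)^n$ to $m^{(n)}$. Since $a$ is a Lie polynomial, we may evaluate it with the product $\circ$, and this gives (i).

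(ii) All derivatives of $c$ are central. Hence $da((c'm)')=\sum_nc^{(n)}a_n$, where $a_n$ is the polynomial of the coefficient of $t^n$ in $t\sum_j(u_j+t)M(\ldots,u_j+t,\ldots)$. Each $a_n$ is the image of $a$ under a derivation which acts linearly on the $m^{(i)}$. So it is a Lie polynomial, and (i) applies to it. It remains to note that $\phi((f\bullet xy)x)=f(\partial,0)x$ whenever $f(0,0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(i)]
Take $A=ari(\widehat\xi_3,\widehat\xi_5)$ and $B=ari(A,\widehat\xi_3)$, of weights $8$ and $11$. Their lowest components are
\begin{align*}
P(u_1,u_2)&=2(u_1u_2^5-u_1^5u_2)+5(u_1^2u_2^4-u_1^4u_2^2),\\
Q(u_1,u_2,u_3)&=(u_1^2-u_2^2)P(u_1+u_2,u_3)+(u_2^2-u_3^2)P(u_1,u_2+u_3)\\
&\quad+(u_3^2-U^2)P(u_1,u_2)+(U^2-u_1^2)P(u_2,u_3),
\end{align*}
where $U=u_1+u_2+u_3$. Since $P$ is divisible by $u_1u_2$, we find
\[
Q(z,0,t)=(z^2-t^2)P(z,t),\qquad Q(z,t,0)=-(z^2+2zt)P(z,t),
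\]
and hence
\[
P^\circ(z,t)=tP(z,t),\qquad Q^\circ(z,t)=-t^2(2z+t)P(z,t).
\]
By Lemma \ref{lem:phi}(i), the polynomials of $P$ and $Q$ map to the elements $P\bullet xy$ and $(z_0^2-z_1^2)P\bullet xy$ of $\cC$. Both have degree $2$ in $\cE$, so they are central and change sign under $*$. For either of the pairs $(A,A)$ and $(A,B)$, the element of Lemma \ref{lem:Z} therefore maps to
\[
a'b'x-da((b'm)')\,x-\big(db((a'm)')\,x\big)^*.
\]
The first summand is killed by $\phi$. Put $t=z_0+z_1$ and $G=t^2P(z_0,z_1)P(z_2,t)$. By Lemma \ref{lem:phi}(ii) and \eqref{eq:phistar} we obtain
\begin{align*}
\phi(Z_{A,A})&=-2G\bullet xyx,\\
\phi(Z_{A,B})&=-\big(z_0^2-z_1^2-t(2z_2+t)\big)G\bullet xyx=2\kappa\,G\bullet xyx,
\end{align*}
where $\kappa=(z_0+z_1)(z_1+z_2)$. Passing from $Y$ to $X$ doubles these values, by \eqref{eq:phistar}. Applying $\hd^{\,j}$ multiplies them by $\kappa^j$, by \eqref{eq:E0}.

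The polynomial $\kappa^jG$ is divisible by $z_0z_1z_2$. So $\kappa^jG\bullet xyx$ vanishes in $\cE$ only if $\kappa^jG$ is symmetric in $z_0$ and $z_2$. But it has degree $12+j$ in $z_0$ and degree $5+j$ in $z_2$. Thus for all $j\geq0$ the elements
\[
\hd^{\,j}X_{A,A}\in\fB_{18+2j},\qquad \hd^{\,j}X_{A,B}\in\fB_{21+2j}
\]
have a depth component whose image under $\sharp$ is not in $\cJ^+$. They are therefore not Jordan.
\end{proof}

\subsection{Dimensions in fixed depth}

The space $\gr_d\fB$ consists of the depth $d$ components of the elements of $\fB\cap\Fil_d$. The sum of these spaces is closed under $ari$ and $\delta$. In depth $1$, the components $(u_1v_1)^j(u_1^{2n}+v_1^{2n})$ span all even symmetric polynomials. Hence
\begin{equation}\label{eq:depth1}
\gr_1\fJ=\gr_1\fB,\qquad \dim\gr_1\fB_k=\tfrac{k+1}{2}\quad\text{for odd }k.
\end{equation}

For $d\geq4$ let $\cC_d$ be the Clifford algebra on generators $x_0,\ldots,x_d,y_1,\ldots,y_d$, all of whose anticommutators vanish except
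\[
y_1y_2+y_2y_1=y_3y_4+y_4y_3=1,\qquad x_iy_i+y_ix_i=1\quad(i\geq5).
\]
Attach commuting variables $\alpha_i$ to $x_i$ and $\beta_j$ to $y_j$. For a bimould $F$ of depth $d$ with $F^\sharp=f\bullet(xy)^dx$, put
\[
\psi_d(F)=\sum_{\sigma,\tau}f(\alpha_{\sigma0},\beta_{\tau1},\alpha_{\sigma1},\ldots,\beta_{\tau d},\alpha_{\sigma d})\,x_{\sigma0}y_{\tau1}x_{\sigma1}\cdots y_{\tau d}x_{\sigma d}\in\cC_d[\alpha,\beta],
\]
where $\sigma$ and $\tau$ run through the permutations of $\{0,\ldots,d\}$ and of $\{1,\ldots,d\}$. This is the coefficient of $s_0\cdots s_d\,t_1\cdots t_d$ in the image of $F^\sharp$ under $x^{(n)}\mapsto\sum s_i\alpha_i^nx_i$, $y^{(n)}\mapsto\sum t_j\beta_j^ny_j$. If $F^\sharp\in\cJ^+$, it is a linear combination of generators by Lemma \ref{lem:jordan}(iv). It is also a multiple of $x_0x_1x_2x_3x_4$, so it vanishes. Moreover $\psi_d(\delta F)=\kappa\psi_d(F)$. For $r_d(k)=\dim\psi_d(\gr_d\fB_k)$ we conclude
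\begin{equation}\label{eq:r}
r_d(k)\leq\dim\big(\gr_d\fB_k/\gr_d\fJ_k\big),\qquad r_d(k)\leq r_d(k+2).
\end{equation}

Let $F,G$ be bimoulds of depths $e,f\geq1$ with $e+f=d$. Each term of $\psi_d(preari(F,G))$ arises by inserting a word coming from $G$ into one letter of $F^\sharp$. Let $\psi^S(F,G)$ be the sum of the terms in which the inserted word consists of the generators in the set $S$. The following lemma isolates this part.

\begin{Lemma}\label{lem:separation}
Let $U,W$ be weight-graded spaces of bimoulds of depths $e,f$ such that $ari(U,\delta^jW)\subset\gr_d\fB$ for all $j\geq0$. Suppose that $\psi^S$ is injective on $U\otimes W$ for some $S$. Then, with $N=2^{2d+2}$,
\[
\dim(U\otimes W)_k\leq N\,r_d(k+2N).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:kappa} and the remark following it,
\[
\psi_d\big(ari(F,\delta^jG)\big)=\sum_S\kappa_S^j\,\psi^S(F,G)-\sum_{S'}(\kappa-\kappa_{S'})^j\,\psi^{S'}(G,F).
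\]
The form $\kappa_S$ involves exactly the variables of the proper subset $S$, whereas $\kappa-\kappa_{S'}$ involves all variables. So the forms in this formula are pairwise distinct, and there are at most $N$ of them. By Vandermonde's determinant, an element of $U\otimes W$ which is killed by the left-hand side for $0\leq j<N$ is killed by every $\psi^S$. Hence $(U\otimes W)_k$ embeds into $\bigoplus_{j<N}\psi_d(\gr_d\fB_{k+2j})$. Now use \eqref{eq:r}.
\end{proof}

Let $\mathfrak m$ be the span of the depth $2$ moulds $ari(\xi_a,\xi_b)$ with $a,b\geq3$ odd. Its elements are antisymmetric and divisible by $u_1u_2$, as the formula for $ari$ shows. Put
\[
\mathfrak n=\sum_{j\geq0}\delta^j(1-swap)(\mathfrak m).
\]
Each element of $\mathfrak n$ is the depth $2$ component of an element of $\fS$ on which $swap$ acts by $-1$. Lemma \ref{lem:S} therefore gives $ari(\mathfrak n,\mathfrak n)\subset\gr_4\fB$. Define $\psi_2$ by the same formula as $\psi_d$, using the generators $x_0,x_1,x_2,y_1,y_2$ of $\cC_4$.

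\begin{Lemma}\label{lem:n}
For $G\in\mathfrak n$ we have $\psi_2(G)=\Lambda_G\,x_0x_1x_2$, where $\Lambda_G$ is a polynomial in the sums $\alpha_i+\beta_j$. The map $G\mapsto\Lambda_G$ is injective, and $\dim\mathfrak n_k\gg k^2$ for large even $k$.
\end{Lemma}

\begin{proof}
For $M\in\mathfrak m$ put
\[
H_M=\sum_\sigma\operatorname{sgn}(\sigma)M(\alpha_{\sigma0}+\beta_1,\alpha_{\sigma1}+\beta_2),
\]
where $\sigma$ permutes $\{0,1,2\}$. Since $M$ is antisymmetric, $H_M$ is symmetric in $\beta_1,\beta_2$. Moving the $y_j$ to the right gives
\[
\psi_2(M)=-H_M\,x_0x_1x_2\,(y_1y_2+y_2y_1)=-H_M\,x_0x_1x_2.
\]
By \eqref{eq:swap}, $\psi_2(swap(M))$ is the reversal of this element, which is its negative. So $G=\sum_j\delta^j(1-swap)(M_j)$ has $\Lambda_G=-2\sum_j\kappa^jH_{M_j}$.

Set $(z_0,\ldots,z_4)=(\alpha_0,\beta_1,\alpha_1,\beta_2,\alpha_2)$. The sums $\alpha_i+\beta_j$ generate the ring $\Q[u_1,u_2,v_1,v_2]$, in which $\kappa=u_1v_1+u_2v_2$. On this ring
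\[
\sum_i\partial_{\alpha_i}^2-\sum_j\partial_{\beta_j}^2=-2(\partial_{u_1}\partial_{v_1}+\partial_{u_2}\partial_{v_2}).
\]
The left-hand side kills each summand of $H_M$, so $H_M$ is harmonic for $\kappa$. The expansion of a polynomial in powers of $\kappa$ with harmonic coefficients is unique. Thus $\Lambda_G=0$ forces $H_{M_j}=0$ for all $j$. Finally, $H_M=2M(\alpha_0,\alpha_1)$ at $\alpha_2=\beta_1=\beta_2=0$, so all $M_j$ vanish. This proves the injectivity and also $\dim\mathfrak n_k=\sum_j\dim\mathfrak m_{k-2j}$. The last claim now follows from the theorem of Ihara and Takao.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(ii)]
By \eqref{eq:r} it suffices to show $r_d(k)\gg k^{2d-3}$ for large $k\equiv d\pmod2$. We use induction on $d$. In both steps, $K$ denotes the sum of the variables of $S$.

For $d=4$ take $U=W=\mathfrak n$ and $S=\{x_0,x_1,x_2,y_1,y_2\}$. The product $x_0x_1x_2$ anticommutes with $x_3,x_4,y_3,y_4$. So the calculation of Lemma \ref{lem:n} applies to the inserted word and then to the outer word, and it gives
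\[
\psi^S(F,G)=\Lambda_F(K,\alpha_3,\alpha_4;\beta_3,\beta_4)\,\Lambda_G(\alpha_0,\alpha_1,\alpha_2;\beta_1,\beta_2)\,x_0x_1x_2x_3x_4.
\]
The first factor is a polynomial in $\alpha_3-K,\alpha_4-K,\beta_3+K,\beta_4+K$. These forms are algebraically independent over the variables of $S$. Hence $\psi^S$ is injective on $\mathfrak n\otimes\mathfrak n$. As $\dim(\mathfrak n\otimes\mathfrak n)_k\gg k^5$, Lemma \ref{lem:separation} gives $r_4(k)\gg k^5$.

For $d\geq5$ take $U=\gr_1\fB$, let $W$ be a graded complement of $\ker\psi_{d-1}$ in $\gr_{d-1}\fB$, and let $S$ be the set of generators of $\cC_{d-1}$. An element $F\in U$ is symmetric, and $x_dy_d$ commutes with $\cC_{d-1}$. Therefore
\[
\psi^S(F,G)=F\binom{K+\beta_d}{\alpha_d+\beta_d}\big(\psi_{d-1}(G)\,y_dx_d+x_dy_d\,\psi_{d-1}(G)\big)=F\binom{K+\beta_d}{\alpha_d+\beta_d}\psi_{d-1}(G).
\]
The two arguments of $F$ are algebraically independent over the variables of $S$, so $\psi^S$ is injective on $U\otimes W$. By Lemma \ref{lem:separation} and \eqref{eq:depth1},
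\[
N\,r_d(k+2N)\geq\sum_{i\text{ odd}}\frac{i+1}{2}\,r_{d-1}(k-i)\gg k^{2d-3}.
\]
The last assertion of (ii) follows from $\dim\fB_k/\fJ_k=\sum_d\dim\big(\gr_d\fB_k/\gr_d\fJ_k\big)$.
\end{proof}

\subsection{Generators}

\begin{proof}[Proof of Theorem \ref{thm:size}(iii)]
Let $n(k)$ be the number of elements of $\Sigma$ of weight $\leq k$. By \eqref{eq:depth1} we may subtract elements of $\fJ$ and assume $\Sigma\subset\Fil_2$. Since $\fJ$ is a Lie algebra stable under $\hd$, the quotient of $\fB$ by $\fJ+(\fB\cap\Fil_5)$ is spanned by the elements
\[
\hd^{\,j}X,\qquad uri(J,\hd^{\,j}X),\qquad uri\big(J_1,uri(J_2,\hd^{\,j}X)\big),\qquad uri(\hd^{\,i}X,\hd^{\,j}X'),
\]
with $X,X'\in\Sigma$ and $J,J_1,J_2\in\fJ$. Here $J$ matters only modulo $\Fil_3$, and $J_1,J_2$ only modulo $\Fil_2$. The bimoulds of weight $\leq k$ have dimension $O(k^2)$ in depth $1$ and $O(k^4)$ in depth $2$. In total weight $k$, the exponent $j$ is determined by the remaining data. So the quotient has dimension $O\big(n(k)k^4+n(k)^2k\big)$ in weight $k$, with an absolute constant. By part (ii) for $d=4$, this dimension is at least $c_4k^5$ for large even $k$. Hence $n(k)\gg k$.
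\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:false}]
By Theorem \ref{thm:jordan}, everything generated from $\iota(\fA^+)$ by $uri$ and $\hd$ lies in $\fJ$. The first two claims thus follow from Theorem \ref{thm:size}(i) and (iii). The ekma and carma bimoulds of \cite{BKS} are lowest components of elements of the right-hand side of \eqref{eq:conj}. The Lie algebra generated by them and their images under the powers of $\delta$ therefore lies in $\bigoplus_d\gr_d\fJ$. The last claim follows from Theorem \ref{thm:size}(ii).
\end{proof}

\appendix

\section{Jordan elements and multiple $q$-zeta values}\label{app:q}

The multiple $q$-zeta values are spanned by $1$ and the bi-brackets \cite{Ba19}, which are the coefficients of the bimould
\[
\mathfrak g\binom{u_1,\ldots,u_d}{v_1,\ldots,v_d}=\sum_{\substack{m_1>\cdots>m_d>0\\ n_1,\ldots,n_d>0}}\ \prod_{i=1}^d q^{m_in_i}e^{m_iu_i+n_iv_i}.
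\]
Conjugation of partitions shows that $\mathfrak g$ is swap invariant. By \eqref{eq:swap}, the following statement refines this symmetry.

\begin{Proposition}
In each weight and depth, the coefficient of each power of $q$ in $\mathfrak g^\sharp$ lies in $\cJ^+$.
\end{Proposition}

\begin{proof}
Under $\sharp$ we have $\sum_i(m_iu_i+n_iv_i)=\sum_jc_jz_j$, where $m_{d+1}=0$ and
\[
c_{2i-1}=m_i+n_1+\cdots+n_i,\qquad c_{2i}=m_{i+1}+n_1+\cdots+n_i.
\]
This identifies the range of summation with the sequences of positive integers such that
\[
c_0<c_1>c_2<\cdots<c_{2d-1}>c_{2d},\qquad \sum_j(-1)^jc_j=0.
\]
Moreover $\sum_j(-1)^jc_j^2=-2\sum_im_in_i$. Put $x_c=s^ct^{c^2}e^{c\partial}x$ and $y_c=s^{-c}t^{-c^2}e^{c\partial}y$. Let $W_n$ be the sum of all words $x_{c_0}y_{c_1}\cdots x_{c_{2d}}$ with $d\geq0$, $1\leq c_j\leq n$ and $c_0<c_1>c_2<\cdots>c_{2d}$. For $n\geq2N$, the coefficient of $q^N$ in $\mathfrak g^\sharp$ is the coefficient of $s^0t^{-2N}$ in $W_n$.

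In $W_n$ the letter $x_n$ occurs only as a word by itself. Cutting the other words at the letters $y_n$ gives
\[
W_0=0,\qquad W_n=x_n+\sum_{r\geq0}W_{n-1}(y_nW_{n-1})^r.
\]
By Lemma \ref{lem:jordan}(ii) and induction, all homogeneous coefficients of $W_n$ lie in $\cJ^+$.
\end{proof}

The recursion for $W_n$ is Andr\'e's decomposition of an alternating sequence at its maximum, and $W_n$ is a two-alphabet form of the noncommutative tangent of \cite{GKL}.

\end{document}
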